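\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\proofend}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}

\begin{document}
\title{Ces\`aro means of orthogonal expansions\\ on planar convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Abstract.}
We consider expansions in orthogonal polynomials on an arbitrary convex body in the plane, with respect to Lebesgue measure or a weight of Jacobi type. We prove that for $\delta>\frac12$ the $(C,\delta)$ means of a continuous function converge uniformly on compact subsets of the interior, and those of a square integrable function converge at every interior $L^2$-Lebesgue point. The order $\frac12$ is critical at every interior point of a uniformly convex domain and of a polygon without parallel sides. In dimension $d\ge4$ there is no such theorem: on a double cone, no order $\delta$ suffices. The proof uses neither an explicit basis nor a closed formula for the kernel.

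\medskip
{\bf Keywords.} orthogonal expansion, Ces\`aro summability, critical index, convex body, two-variable orthogonal polynomials, inscribed ellipses}

\section{Introduction}

In one variable, summability of orthogonal expansions is understood for large classes of weights. Freud's theorem on $(C,1)$ summability \cite{Fr}, for example, needs little more than a bound for the Christoffel function. In several variables the domain enters as well, and the theory has advanced one domain at a time (cf.\ \cite{DuXu}). In this paper we treat all planar convex domains at once.

Let $\Omega\subset\R^d$ be a convex body, that is, a compact convex set with nonempty interior. An integrable function $W$ on $\Omega$ is a \emph{weight of Jacobi type} if
\begin{equation}\label{weight}
W=w_0\,f_1^{a_1}\cdots f_l^{a_l},
\end{equation}
where $w_0$ is a positive Lipschitz function on $\Omega$, each $f_j$ is continuous and concave on $\Omega$ and positive in its interior, and $f_j$ is a polynomial whenever $a_j<0$. Examples are $W=1$ and $W=\dist(\cdot,\partial\Omega)^a$, $a>0$, on any convex body, and the classical weights on the cube, the ball and the simplex. Another is the weight $(1-x_2)^{\alpha-1/2}(x_2-x_1^2)^{\beta-1/2}$, $\alpha,\beta>-\frac12$, on the parabolic biangle $\{x_1^2\le x_2\le1\}$.

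Let $\Pi_n$ be the space of polynomials of total degree at most $n$, let $\cV_n$ be the orthogonal complement of $\Pi_{n-1}$ in $\Pi_n\subset L^2(\Omega,W)$, and let $\cP_n$ be the orthogonal projection onto $\cV_n$. For $\delta\ge0$ the \emph{Ces\`aro $(C,\delta)$ means} are
\[
\cS_n^\delta f=\sum_{k=0}^n\frac{A_{n-k}^\delta}{A_n^\delta}\,\cP_kf,
\qquad A_n^\delta=\binom{n+\delta}{n}.
\]

The orders $\delta$ that give convergence are known on the cube \cite{LX00}, the ball and the simplex \cite{LX03,DX}. Sufficient conditions have been found on the parabolic biangle \cite{CFX}, the cylinder \cite{Wa}, the cone \cite{Xu20} and the paraboloid \cite{Xu21}. All of these results rest on closed formulas for the kernels, which exist for very few domains; see \cite{Xu26} for recent examples. The answers vary. With the Chebyshev weight, every $\delta>0$ suffices on the square, whereas the disc and the triangle require $\delta>\frac12$. In their paper on the biangle, zu Castell, Filbir and Xu \cite{CFX} point to this dependence on the domain as an unexplained feature of the subject. For a general convex domain, as far as we know, no order $\delta$ was known to give convergence for all continuous functions, even at a single point.

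We prove that \emph{on every planar convex body, every order $\delta>\frac12$ gives convergence in the interior} (Theorem \ref{th-main}). The influence of the domain at a point $x$ is carried by a norm $H(x,\cdot)$, defined by the ellipses in $\Omega$ through $x$: convergence at $x$ requires that $(1-H(x,\cdot))_+^\delta$ be the Fourier transform of an integrable function. It follows that $\frac12$ is the exact critical index at every interior point of a uniformly convex domain and of a polygon without parallel sides. It also follows that for $d\ge4$ some convex bodies admit no order at all (Theorem \ref{th-sharp}). We do not treat boundary points, where the index depends on the weight, and the case $d=3$ remains open.

Freud's argument, whose multivariate form goes back to Xu \cite{Xu95} (see also \cite{BO}), bounds the $L^2$ norm of the kernel multiplied by $|y-x|$. In the plane this leaves about $\log n$ dyadic annuli whose contributions are only square summable. We prove that they decay geometrically from both ends. The idea is that under the unitary group generated by the degree, the mean position of any function moves on an ellipse in $\Omega$. This gives a family of positive operators, which almost annihilate the pieces of the kernel. A second ingredient is a sharp bound for the kernel of $\cP_n$, obtained from the homotheties of $\Omega$.

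Inscribed ellipses were introduced into polynomial inequalities by Sarantopoulos \cite{Sa}. Burns, Levenberg, Ma'u and R\'ev\'esz \cite{BLMR} showed that they compute Baran's metric \cite{Ba}, of which $H$ is the dual. Local limits of reproducing kernels were found for the ball and the simplex by Kro\'o and Lubinsky \cite{KL} and are the subject of the recent preprint \cite{Hu}. We claim no novelty for the existence of such limits, but we need a power rate and therefore give a proof. Our use of a nearly attained bound on the velocity is a relative of the Deift--Simon inequality for Jacobi matrices \cite{DS}. For the translation invariant problem of Riesz means with respect to a planar convex set, see Seeger and Ziesler \cite{SZ}.

Section \ref{sec2} introduces the operators and the norm $H$. Section \ref{sec3} contains the local form of the kernel and the main results, and Section \ref{sec4} the proof of Theorem \ref{th-main}. Throughout, $W$ is of Jacobi type, $E$ is a compact subset of the interior of $\Omega$, and $x\in E$. The constants implied by $\lesssim$ and $O(\cdot)$ may depend on $\Omega,W,E,\delta$ and fixed auxiliary data, but not on $x$ or $n$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of the complex space $L^2(\Omega,W)$, and $\|\cdot\|_p$ for Lebesgue norms on $\R^d$. An $O$-term in an identity between functions refers to $\|\cdot\|$.

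\section{Ces\`aro means on convex domains}\label{sec2}

Denote the kernels of $\cP_n$, of $\cS_n=\cS_n^0$ and of $\cS_n^\delta$ by $P_n(x,y)$, $K_n(x,y)$ and $K_n^\delta(x,y)$. For $\delta>0$ the last one is the convex combination
\begin{equation}\label{convex}
K_n^\delta=\sum_{k=0}^n\frac{A_{n-k}^{\delta-1}}{A_n^\delta}\,K_k .
\end{equation}
By concavity of the $f_j$, the weight $W$ is locally Lipschitz in the interior of $\Omega$ and $W\gtrsim\dist(\cdot,\partial\Omega)^A$ for some $A\ge0$. Comparison with Legendre polynomials on a small cube, followed by Bernstein's inequality, gives
\begin{equation}\label{nik}
|p|\lesssim n^{d/2}\|p\|,\qquad|\nabla p|\lesssim n^{d/2+1}\|p\|,\qquad p\in\Pi_{2n},
\end{equation}
on compact subsets of the interior. In particular $K_n(x,x)\lesssim n^d$.

Let $N=\sum_k k\cP_k$ be the degree operator. Let $X=(X_1,\dots,X_d)$ be multiplication by the coordinates, and put $Y=X-x$. By the three-term relation, $X=X^++X^0+X^-$, where the bounded operators $X^+,X^0,X^-$ map $\cV_k$ into $\cV_{k+1},\cV_k,\cV_{k-1}$. The function $YK_k(x,\cdot)$ is orthogonal to $\Pi_{k-1}$, and $YK_{k+1}(x,\cdot)$ is orthogonal to $\Pi_k$. This yields the Christoffel--Darboux formula in the form
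\begin{equation}\label{CD}
YK_k(x,\cdot)=X^+P_k(x,\cdot)-X^-P_{k+1}(x,\cdot).
\end{equation}
With the bounded self-adjoint operators $V=i(X^+-X^-)$ and $C=-(X^++X^-)$ we have
\begin{equation}\label{flow}
e^{itN}Xe^{-itN}=X+V\sin t+C(1-\cos t).
\end{equation}
The components of the left-hand side commute. Comparing the coefficients of $t$ and $t^2$ in their commutator, we obtain
\begin{equation}\label{comm}
[Y_1,V_2]=[Y_2,V_1],\qquad 2[V_1,V_2]=[Y_2,C_1]-[Y_1,C_2].
\end{equation}

For $y\in\Omega$ let $U_y$ be the set of all $v\in\R^d$ for which some $a\in\R^d$ satisfies
\[
y+v\sin t+a(1-\cos t)\in\Omega\quad\text{for all }t,
\]
and put $H(y,\xi)=\max_{v\in U_y}\xi\cdot v$. The set $U_x$ is a symmetric convex body, and $H(x,\xi)$ is comparable to $|\xi|$. We abbreviate $H(\xi)=H(x,\xi)$.

Write $x'=x+2a$. Along the ellipse through $x$, an affine function $f$ takes the values $f(x)\cos^2\frac t2+2(v\cdot\nabla f)\sin\frac t2\cos\frac t2+f(x')\sin^2\frac t2$. Hence $v\in U_x$ if and only if there is a point $x'$ with
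\begin{equation}\label{crit}
(v\cdot\nabla f)^2\le f(x)f(x')
\end{equation}
for all affine $f\ge0$ on $\Omega$, or equivalently for a family of such $f$ that defines $\Omega$.

Convex combinations of admissible ellipses are admissible, so $H(\cdot,\zeta)$ is concave and nonnegative on $\Omega$. Choose a supergradient $g_\zeta$ of this function at $x$. Then $|g_\zeta|\le H(\zeta)/\dist(x,\partial\Omega)\lesssim|\zeta|$.

\begin{pro}\label{pos}
For every $\zeta\in\R^d$ the operator $G_\zeta=H(\zeta)+g_\zeta\cdot Y-\zeta\cdot V$ is nonnegative.
\end{pro}

\noindent{\it Proof.} Let $\|u\|=1$ and $y=\la Xu,u\ra$. The point $\la Xe^{-itN}u,e^{-itN}u\ra$ is the barycentre of a probability measure on $\Omega$, so it lies in $\Omega$. By (\ref{flow}), $\la Vu,u\ra\in U_y$. Thus $\zeta\cdot\la Vu,u\ra\le H(y,\zeta)\le H(\zeta)+g_\zeta\cdot(y-x)$. \proofend

The next lemma shows that $H(\xi)$ is also the degree needed to imitate a plane wave of frequency $\xi$ near $x$.

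\begin{lem}\label{wave}
If $m$ is a positive integer and $H(\xi)\le m$, then there is $p\in\Pi_{m+d+1}$ such that, for $y\in\Omega$,
\[
|p(y)|\lesssim1,\qquad|p(y)-e^{i\xi\cdot(y-x)}|\lesssim|y-x|+m|y-x|^2 .
\]
\end{lem}

\noindent{\it Proof.} Let $\xi'=\xi/m$. Let $\mathcal F$ be the compact set of affine functions with $f\ge0$ on $\Omega$ and $f(x)=1$. In the $(2d+2)$-dimensional space of triples $(g,\zeta,\lambda)$, with $g$ affine, $\zeta\in\R^d$ and $\lambda\in\R$, consider the points
\[
(s^2f,\ st\nabla f,\ t^2),\qquad f\in\mathcal F,\quad s^2+t^2=1 .
\]
They form a compact subset of the hyperplane $g(x)+\lambda=1$, so they generate a closed convex cone.

We claim that this cone contains $(1,\xi',1)$. Otherwise some linear functional $\Lambda(g)-2v\cdot\zeta+\kappa\lambda$ is nonnegative on the cone and negative at $(1,\xi',1)$. Taking $s=0$ and $t=0$ shows that $\kappa\ge0$ and $\Lambda(g)=\kappa'g(x')$ with $\kappa'\ge0$ and $x'\in\Omega$. Nonnegativity for all $s,t$ then gives $(v\cdot\nabla f)^2\le\kappa\kappa'f(x')$ for $f\in\mathcal F$. By (\ref{crit}), $v\in\sqrt{\kappa\kappa'}\,U_x$. Hence $2v\cdot\xi'\le\kappa+\kappa'$, a contradiction.

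By Carath\'eodory's theorem there are $J\le2d+2$ functions $f_j\in\mathcal F$ and vectors $s,t\in\R^J$ with
\[
\sum_j s_j^2f_j=1,\qquad\sum_js_jt_j\nabla f_j=\xi',\qquad|t|=1 .
\]
Here $|s|=1$ and $\sum s_j^2\nabla f_j=0$. Subtracting a multiple of $s$ from $t$, we may therefore assume $t\perp s$ and $|t|\le1$. For $\sigma\in\{\pm1\}^J$ put
\[
q_\sigma=\sum_j(s_j+it_j)s_j\sigma_j\sqrt{f_j},\qquad
p=\sum_\sigma q_\sigma^{2m}\prod_j\frac{1+\sigma_j\sqrt{f_j}}2 .
\]
The expression $p$ is even in each $\sqrt{f_j}$, so it is a polynomial of degree at most $m+J/2$. On $\Omega$ the vector $(s_j\sigma_j\sqrt{f_j})_j$ has length one, whence $|q_\sigma|\le1$ and $|p|\lesssim1$. The product over $j$ is $O(|y-x|)$ unless all $\sigma_j=1$. In that case it is $1+O(|y-x|)$, and $q_\sigma(y)=e^{i\xi'\cdot(y-x)/2}+O(|y-x|^2)$. Raising this to the power $2m$ finishes the proof. \proofend

\section{Summability of Ces\`aro expansions on convex domains}\label{sec3}

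We begin with an approximate formula for the kernel, valid in every dimension. Put
\[
c_0=\frac1{2d+10},\qquad\eta=n^{-2c_0},\qquad r=n^{-1+4c_0},
\]
and let $n$ be large. Fix a smooth $b$ supported in the unit ball, with $0\le b\le1$ and $b(z)=1$ for $|z|\le\frac12$. Let $b_r(y)=b((y-x)/r)$. For a bounded, compactly supported $F$ on $\R^d$ define
\[
u[F](y)=W(y)^{-1/2}\,b_r(y)\,\check F(y-x),\qquad
\check F(z)=(2\pi)^{-d}\int F(\xi)e^{i\xi\cdot z}\,d\xi .
\]
Then $\|u[F]\|\lesssim\|F\|_2$, and $Yu[F]=i\,u[\nabla F]$ if $F$ is Lipschitz. For real $m\ge0$ we write $\cS_m$ and $K_m$ for $\cS_{\lfloor m\rfloor}$ and $K_{\lfloor m\rfloor}$.

\begin{theorem}\label{th-kernel}
Fix $L\ge2$. If $0\le m\le2n$ and $F$ is supported in $\{H\le Ln\}$, then
\begin{align}
\big\|\cS_mu[F]-u[F\one_{H\le m}]\big\|&\lesssim n^{d/2-c_0}\|F\|_\infty,\label{locA}\\
\big\|\sqrt{W(x)}\,K_m(x,\cdot)-u[\one_{H\le m}]\big\|&\lesssim n^{d/2-c_0}.\label{locB}
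\end{align}
\end{theorem}

\noindent{\it Proof.} We have $u[F]=(2\pi)^{-d}\int F(\xi)\psi_\xi\,d\xi$ with $\psi_\xi(y)=W(y)^{-1/2}b_r(y)e^{i\xi\cdot(y-x)}$. We first show that
\begin{equation}\label{packet}
\|\cS_m\psi_\xi-\one_{H(\xi)\le m}\psi_\xi\|\lesssim r^{d/2}\,nr^2
\quad\text{if }|H(\xi)-m|\ge4\eta n,\ H(\xi)\le Ln .
\end{equation}
Note that $r\le nr^2\le1$, that $r=o(\eta)$, and that $\eta nr=n^{2c_0}$.

Let $H(\xi)\le m-4\eta n$. Take $p$ from Lemma \ref{wave}, of degree at most $H(\xi)+d+2$. By Jackson's theorem on a cube containing $\Omega$, for any fixed $k$ there is a polynomial $q$ of degree at most $\eta n$ with $|q-b_r|\lesssim(\eta nr)^{-k}$ on $\Omega$. For $k$ large, the polynomial $W(x)^{-1/2}pq$ has degree at most $m$ and lies within $O(r^{d/2}nr^2)$ of $\psi_\xi$. This gives (\ref{packet}).

Now let $H(\xi)\ge m+4\eta n$, and let $p$ have degree at most $m$ and norm one. Choose $v\in U_x$ with $\xi\cdot v=H(\xi)$ and a corresponding vector $a$. Put $\gamma(t)=(1-\eta)(v\sin t+a(1-\cos t))$ and
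\[
I(t)=\int p(y+\gamma(t))\,b_r(y)\,e^{-i\xi\cdot(y-x)}\,dy .
\]
Then $\la p,\psi_\xi\ra=\sqrt{W(x)}\,I(0)+O(r^{1+d/2})$. The points $y+\gamma(t)$ in the integral lie in $\Omega$ at distance $\gtrsim\eta$ from the boundary, so $|I(t)|\lesssim\eta^{-A/2}$.

The function $I$ is a trigonometric polynomial of degree at most $m$, and $\lambda=(1-\eta)H(\xi)\ge m+\eta n$. Hence
\[
h(t)=e^{-i\lambda t}I(t)=e^{i(\xi\cdot\gamma(t)-\lambda t)}\int p(y)\,b_r(y-\gamma(t))\,e^{-i\xi\cdot(y-x)}\,dy
\]
has no frequencies in $(-\eta n,\eta n)$. For $|t|\le r$ the phase $\xi\cdot\gamma(t)-\lambda t$ has first derivative $O(nr)$ and higher derivatives $O(n)$. Since $nr^2\le1$, it follows that $|h^{(k)}(t)|\lesssim\eta^{-A/2}r^{-k}$ there. Take a Schwartz function $\phi$ whose Fourier transform is supported in $(-1,1)$ and equals $1$ near $0$. Then $\int h(t/\eta n)\phi(t)\,dt=0$, and Taylor's formula gives $|h(0)|\lesssim\eta^{-A/2}(\eta nr)^{-k}$ for every $k$. This completes the proof of (\ref{packet}).

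The part of $F$ in the layer $|H-m|<4\eta n$ contributes $O(\eta^{1/2}n^{d/2}\|F\|_\infty)$ to the left-hand side of (\ref{locA}). By (\ref{packet}), the rest contributes $O(n^dr^{d/2}nr^2\|F\|_\infty)=O(n^{d/2-2c_0}\|F\|_\infty)$. This proves (\ref{locA}).

For (\ref{locB}), fix $\rho_0>0$ such that $E+[-\rho_0,\rho_0]^d$ lies in the interior of $\Omega$. Fix a real, even Schwartz function $\phi$ on $\R^d$ whose Fourier transform $\hat\phi$ has compact support and equals $1$ on $[-2,2]^d$. With the sine taken coordinatewise,
\[
p(x)=\int p\big(x+\rho_0\sin(\theta/n)\big)\phi(\theta)\,d\theta,\qquad p\in\Pi_{2n}.
\]
Insert the cutoff $b(\rho_0\theta/nr)$, replace $\sin(\theta/n)$ by $\theta/n$, and use (\ref{nik}) and the Lipschitz continuity of $W$ near $x$. We obtain
\[
\sqrt{W(x)}\,p(x)=\la p,u[F_0]\ra+O(n^{d/2-1}\|p\|),\qquad F_0(\xi)=\hat\phi(\rho_0\xi/n).
\]
Thus $\sqrt{W(x)}\,K_m(x,\cdot)=\cS_mu[F_0]+O(n^{d/2-1})$. Since $H(\xi)\ge\rho_0\max_j|\xi_j|$, we have $F_0=1$ on $\{H\le2n\}$. Now (\ref{locB}) follows from (\ref{locA}) with $L$ large. \proofend

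If $\Phi$ is a Lipschitz function on $[0,\infty)$ that vanishes on $[2,\infty)$, then $\Phi(N/n)=-\int_0^2\Phi'(\tau)\cS_{n\tau}\,d\tau$. Therefore
\begin{align}
\big\|\Phi(N/n)u[F]-u[F\,\Phi(H/n)]\big\|&\lesssim n^{d/2-c_0}\|F\|_\infty\|\Phi'\|_\infty,\label{calcA}\\
\Big\|\sqrt{W(x)}\sum_k\Phi(k/n)P_k(x,\cdot)-u[\Phi(H/n)]\Big\|&\lesssim n^{d/2-c_0}\|\Phi'\|_\infty.\label{calcB}
\end{align}
We also obtain a necessary condition for summability, by a transference argument of the type used in \cite{KST}.

\begin{cor}\label{necessary}
Let $m_\delta=(1-H(x,\cdot))_+^\delta$. If $\check m_\delta\notin L^1(\R^d)$, then there is $f\in C(\Omega)$ for which the sequence $\cS_n^\delta f(x)$ is unbounded.
\end{cor}

\noindent{\it Proof.} By (\ref{convex}) and (\ref{locB}), $\sqrt{W(x)}K_n^\delta(x,\cdot)=u[F_n]+O(n^{d/2-c_0})$, where $F_n(n\xi)\to m_\delta(\xi)$ boundedly, almost everywhere, and with uniformly bounded supports. Hence $n^{-d}W(x+z/n)K_n^\delta(x,x+z/n)\to\check m_\delta(z)$ in $L^2_{\rm loc}$. It follows that $\int|K_n^\delta(x,y)|W(y)\,dy\to\infty$, and the uniform boundedness principle applies. \proofend

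The following is our main result.

\begin{theorem}\label{th-main}
Let $\Omega\subset\R^2$ be a convex body, $W$ a weight of Jacobi type, $E$ a compact subset of the interior of $\Omega$, and $\delta>\frac12$. There is $\gamma>0$ such that for $x\in E$, $n\ge1$ and $\rho\ge1/n$,
\begin{equation}\label{shell}
\Big(\int_{\rho\le|y-x|\le2\rho}|K_n^\delta(x,y)|^2W(y)\,dy\Big)^{1/2}\lesssim\frac{\rho^\gamma+(n\rho)^{-\gamma}}{\rho}.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] The integrals $\int_\Omega|K_n^\delta(x,y)|W(y)\,dy$ are bounded uniformly in $n$ and $x\in E$, and $\cS_n^\delta f\to f$ uniformly on $E$ for every $f\in C(\Omega)$.
\item[(ii)] If $f\in L^2(\Omega,W)$, then $\cS_n^\delta f(x)\to f(x)$ at every interior point $x$ at which $\rho^{-2}\int_{|y-x|\le\rho}|f(y)-f(x)|^2dy\to0$ as $\rho\to0$.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec4}. On the biangle the theorem applies to all $\alpha,\beta>-\frac12$. For comparison, \cite{CFX} obtains convergence up to the boundary for $\delta>\alpha+\beta+1$ when $\alpha-\frac12\ge\beta\ge0$.

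We now show that neither the order nor the restriction on the dimension can be dropped. Call $\Omega$ \emph{uniformly convex} if $\dist(\frac{y+y'}2,\partial\Omega)\gtrsim|y-y'|^2$ for all $y,y'\in\Omega$. This holds if $\partial\Omega$ is $C^2$ with positive curvature.

\begin{theorem}\label{th-sharp}
In each of the following cases there is $f\in C(\Omega)$ for which $\cS_n^\delta f(x)$ is unbounded.
\begin{itemize}
\item[(i)] $\Omega\subset\R^2$ is uniformly convex or is a polygon without parallel sides, $x$ is any interior point, and $0\le\delta\le\frac12$.
\item[(ii)] $d\ge4$, $\Omega=\{(y',y_d):|y'|+|y_d|\le1\}$, $x=0$, and $\delta\ge0$ is arbitrary.
\end{itemize}
\end{theorem}

\noindent{\it Proof.} (i) We claim that $\partial U_x$ contains an arc, each point $v$ of which has a normal $\xi_v$ with $H(\xi_v)=\xi_v\cdot v=1$ and
\begin{equation}\label{curved}
0\le H(\xi)-\xi\cdot v\lesssim|\xi-\xi_v|^2 .
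\end{equation}

Let $\Omega$ be a polygon with sides given by $\ell_j\ge0$. Then (\ref{crit}) is a system of linear inequalities for $x'$. By the theorems of Helly and Farkas, it is solvable if and only if $\sum c_j(v\cdot\nabla\ell_j)^2/\ell_j(x)\le1$ for every relation $\sum c_j\ell_j=1$ with $c_j\ge0$ and at most three terms. If no two sides are parallel, there are finitely many such relations, and each gives a positive definite form in $v$. So $U_x$ is a finite intersection of elliptic discs, and (\ref{curved}) holds on an arc of one of them.

Let $\Omega$ be uniformly convex. Take distinct $v,v'\in U_x$ with ellipses $\gamma,\gamma'$ through $x$, and put $h=|v-v'|$ and $\bar\gamma=(\gamma+\gamma')/2$. With $\tau=\cot\frac t2$ we have $\sin t=\tau(1-\cos t)$, so that $|\gamma-\gamma'|\ge(1-\cos t)h|\tau-\tau_1|$ for some $\tau_1=\cot\frac{t_1}2$. Let $s=ch^2$ with $c$ small, and let $|p|\le s$. We find $a=O(s)$ such that
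\[
\bar\gamma(t)+p\sin t+a(1-\cos t)\in\Omega\quad\text{for all }t .
\]
For $|\tau|\ge T$, with $T$ a large constant, this point is close to $x$ and there is nothing to check. For $|\tau|\le T$ we have $\dist(\bar\gamma(t),\partial\Omega)\gtrsim h^2|\tau-\tau_1|^2$. If $|\tau_1|\ge2T$, then $a=0$ works. Otherwise take $a=-\tau_1p+s(x-\bar\gamma(t_1))$. The point then equals
\[
(1-\sigma)\bar\gamma(t)+\sigma x+O(s|\tau-\tau_1|),\qquad\sigma=s(1-\cos t).
\]
The distance of $(1-\sigma)\bar\gamma(t)+\sigma x$ from $\partial\Omega$ is $\gtrsim h^2|\tau-\tau_1|^2+s\gtrsim c^{-1/2}s|\tau-\tau_1|$, which exceeds the error if $c$ is small. Thus $\frac12(v+v')+p\in U_x$. For $v\in\partial U_x$ with normal $\xi_v$, it follows that $\xi_v\cdot(v-v')\gtrsim|v-v'|^2$ for all $v'\in U_x$. Maximizing $\xi\cdot(v'-v)=(\xi-\xi_v)\cdot(v'-v)-\xi_v\cdot(v-v')$ over $v'$ gives (\ref{curved}).

Suppose now that $\check m_\delta\in L^1$. Choose real $\phi,\psi\in C_c^\infty(\R)$ with $\int\phi=\int s\phi=0$ and $\int s_+^\delta\phi=\int\psi=1$. For large $\lambda$ choose $\gtrsim\lambda^{1/2}$ points $v_j$ on the arc whose directions are $\lambda^{-1/2}$-separated. Define
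\[
F_j(\xi)=\phi(s)\psi(t)\quad\text{for}\quad\xi=(1-s/\lambda)\,\xi_{v_j}+\kappa\lambda^{-1/2}t\,v_j^\perp ,
\]
where $v^\perp$ is $v$ rotated by a right angle. By (\ref{curved}), $\lambda(1-H)=s+O(\kappa^2+\lambda^{-1})$ on the support of $F_j$. So $\int m_\delta F_j\gtrsim\lambda^{-3/2-\delta}$ once $\kappa>0$ is fixed small enough. On the other hand,
\[
|\hat F_j(z)|\lesssim\lambda^{-3/2}\min(1,|z|/\lambda)^2\,(1+\lambda^{-1/2}|v_j^\perp\cdot z|)^{-2},
\]
and the last factors have sum $O(1+\lambda/|z|)$. Summing over $j$ and using Parseval's formula, we get
\[
\lambda^{1/2-\delta}\lesssim\int|\check m_\delta(z)|\min(1,|z|/\lambda)\,dz\longrightarrow0\qquad(\lambda\to\infty).
\]
This is impossible for $\delta\le\frac12$, and Corollary \ref{necessary} applies.

(ii) If $\Omega=-\Omega$, then $U_0=\Omega$. Indeed, the segment $v\sin t$ is admissible for $v\in\Omega$, and $v=\frac12(\gamma(\frac\pi2)-\gamma(-\frac\pi2))$ for any ellipse $\gamma$. So here $H(\xi)=\max(|\xi'|,|\xi_d|)$. The case $\delta=0$ is excluded because $m_0$ has a jump. Let $\delta>0$ and suppose $\check m_\delta\in L^1$. Restricting $m_\delta$ to a three-dimensional affine subspace of $\{\xi_d=\frac12\}$, we find that $(1-\max(|\xi|,\frac12))_+^\delta$ is the Fourier transform of a function in $L^1(\R^3)$. A radial function with this property has the form $\int\frac{\sin s|\xi|}{s|\xi|}\,d\nu(s)$ with $\nu$ finite, and is therefore $C^1$ for $\xi\ne0$. But ours has a corner at $|\xi|=\frac12$. \proofend

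\section{Proof of Theorem \ref{th-main}}\label{sec4}

We need two lemmas. The first improves the bound $K_n(x,x)\lesssim n^d$ by a full power for a single degree.

\begin{lem}\label{cluster}
In every dimension, $P_n(x,x)\lesssim(n+1)^{d-1}$.
\end{lem}

\noindent{\it Proof.} Assume first that all $a_j\ge0$ in (\ref{weight}). By concavity there is $s\ge0$ with $W(x+t(y-x))\ge t^sW(y)$ for $y\in\Omega$ and $0<t\le1$. Hence, for every real polynomial $p$,
\[
t^{d+s}\int_\Omega p(x+t(y-x))^2W(y)\,dy\le\|p\|^2,\qquad0<t\le1 .
\]
Differentiating at $t=1$, we see that the quadratic form
\[
Q(p)=(d+s)\|p\|^2+2\la Zp,p\ra,\qquad Zp(y)=(y-x)\cdot\nabla p(y),
\]
is nonnegative. Since $Z$ preserves $\Pi_n$ and $Zp(x)=0$, we have $Q(K_n(x,\cdot))=(d+s)K_n(x,x)$. Since $Z-n$ maps $\Pi_n$ into $\Pi_{n-1}$, we have $Q(P_n(x,\cdot))=(2n+d+s)P_n(x,x)$. The triangle inequality for $\sqrt Q$, applied to $P_n=K_n-K_{n-1}$, gives
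\[
P_n(x,x)\le\frac{4(d+s)}{2n+d+s}\,K_n(x,x)\lesssim(n+1)^{d-1}.
\]

For general exponents we argue as in Korous's theorem \cite[\S7.1]{Sz}. There is a polynomial $q$, a product of powers of those $f_j$ with $a_j<0$, such that $qW$ is of the type just treated. If $p\in\cV_n$, then $p$ is orthogonal with respect to $qW$ to all polynomials of degree less than $n-\deg q$. Its expansion for $qW$ thus has at most $\deg q+1$ terms, and so $|p(x)|^2\lesssim(n+1)^{d-1}\int|p|^2qW\lesssim(n+1)^{d-1}\|p\|^2$. \proofend

From now on $d=2$, so that $c_0=1/14$. The second lemma says that, in the mean, $V$ acts near $x$ as the Fourier multiplier $\nabla H$.

\begin{lem}\label{velocity}
Let $n^{-c_0/4}\le\theta\le1$. Let $F$ be real, Lipschitz and supported in $\{H\le n\}$, with $|F|\le1$ and $|\nabla F|\lesssim(\theta n)^{-1}$. Then $u=u[F]$ satisfies
\[
\la G_\zeta u,u\ra=\frac1{4\pi^2}\int F(\xi)^2\big(H(\zeta)-\zeta\cdot\nabla H(\xi)\big)\,d\xi+O(\theta^3n^2),\qquad|\zeta|\le2 .
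\]
\end{lem}

\noindent{\it Proof.} We have $\|u\|\lesssim n$ and $\|Yu\|\lesssim\theta^{-1}$. Fix a smooth $\Phi$ with $\Phi(\tau)=\tau$ on $[0,1]$ and $\Phi=0$ on $[2,\infty)$. Since $X^\pm$ changes the degree by $\pm1$,
\[
in[\Phi(N/n),Y]=V\Phi'(N/n)+O(n^{-1})
\]
in operator norm. By (\ref{calcA}), $\Phi'(N/n)u=u+O(n^{1-c_0})$ and $n\Phi(N/n)u=u[FH]+O(n^{2-c_0})$. Therefore
\begin{align*}
\la Vu,u\ra&=-2\operatorname{Im}\la Yu,n\Phi(N/n)u\ra+O(n^{2-c_0})\\
&=-2\operatorname{Re}\la u[\nabla F],u[FH]\ra+O(\theta^{-1}n^{2-c_0}).
\end{align*}
Since $b_r(y)=1$ for $|y-x|\le r/2$, Plancherel's theorem gives
\[
\la u[F_1],u[F_2]\ra=\frac1{4\pi^2}\int F_1\overline{F_2}+O\big(r^{-1}\|F_1\|_2\|\nabla F_2\|_2\big).
\]
For $(F_1,F_2)=(\nabla F,FH)$ and for $(F,F)$, the error is $O(\theta^{-2}n^{2-4c_0})$. After an integration by parts we obtain
\[
\la Vu,u\ra=\frac1{4\pi^2}\int F^2\nabla H+O(\theta^3n^2),\qquad
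\|u\|^2=\frac1{4\pi^2}\int F^2+O(\theta^3n^2).
\]
Finally, $|\la Yu,u\ra|\lesssim n/\theta\le\theta^3n^2$. \proofend

The heart of the proof is the following proposition. The trivial bound for its left-hand side is $O(n)$.

\begin{pro}\label{key}
Let $\Phi$ be real, with $|\Phi'|\le1$, $\Phi(0)=0$ and $\Phi=0$ on $[1,\infty)$. Let $n^{-c_0/16}\le\eps\le\frac1{10}$ and
\[
\cA=\{y\in\Omega:\ \eps^{-8}n^{-1}\le|y-x|\le\eps\}.
\]
Then $\big\|\one_{\cA}\,Vu[\Phi(H/n)]\big\|\lesssim\eps^{1/8}n$.
\end{pro}

\noindent{\it Proof.} Put $\theta=\eps^4$ and $M=\theta^{1/2}n$. Choose equally spaced unit vectors $e_j$, with spacing comparable to $\theta$. Choose a partition of unity $\omega_j\ge0$ on the circle, with $\omega_j$ supported within the angle $\theta$ of $e_j$ and with Lipschitz constant $O(1/\theta)$. Let
\[
F_j(\xi)=\Phi(H(\xi)/n)\,\omega_j(\xi/|\xi|),\qquad u^j=u[F_j].
\]
Since $\Phi(0)=0$, we have $|\nabla F_j|\lesssim(\theta n)^{-1}$. The support of $F_j$ has area $O(M^2)$, so
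\begin{equation}\label{sizes}
\|u^j\|\lesssim M,\qquad\|Yu^j\|\lesssim\frac M{\theta n}\le\theta^2M .
\end{equation}

For $\theta\le\tau\le\eps$ let $\Delta_j(\tau)$ be the length of the arc of $\partial U_x$ formed by the points that have an outer normal within the angle $\tau$ of $e_j$. Almost every point of $\partial U_x$ lies on $O(\tau/\theta)$ of these arcs, so
\begin{equation}\label{arcs}
\sum_j\Delta_j(\tau)\lesssim\tau/\theta .
\end{equation}
Suppose that the directions of $\zeta$ and $\xi$ are within the angle $\tau$ of $e_j$, and that $v_\zeta,v_\xi\in U_x$ maximize the respective linear forms. Since $\xi\cdot(v_\zeta-v_\xi)\le0$,
\begin{equation}\label{breg}
0\le H(\zeta)-\zeta\cdot v_\xi\le\Big(\zeta-\frac{|\zeta|}{|\xi|}\xi\Big)\cdot(v_\zeta-v_\xi)\lesssim|\zeta|\,\tau\Delta_j(\tau).
\end{equation}
As $\nabla H(\xi)=v_\xi$ almost everywhere, Lemma \ref{velocity} yields, for such $\zeta$ with $|\zeta|\le2$,
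\begin{equation}\label{small}
\la G_\zeta u^j,u^j\ra\lesssim M^2\big(\tau\Delta_j(\tau)+\theta^2\big).
\end{equation}

Choose $v^j\in U_x$ with $e_j\cdot v^j=H(e_j)$ and put $w^j=(V-v^j)u^j$. In the first three steps we fix $j$, drop it from the notation, and rotate the coordinates so that $e_j=(1,0)$. We write $w=(w_1,w_2)$ and $G=G_{e_j}=v_1+g\cdot Y-V_1$.

\medskip\noindent{\it Step 1. The component along the frequency.}
The operator $G$ is bounded, and it is nonnegative by Proposition \ref{pos}. Hence $\|Gu\|^2\lesssim\la Gu,u\ra$. Since $w_1=-Gu+g\cdot Yu$, (\ref{sizes}) and (\ref{small}) give
\begin{equation}\label{w1}
\|Gu\|^2+\|w_1\|^2\lesssim M^2\big(\theta\Delta(\theta)+\theta^2\big)\lesssim\eps^4M^2 .
\end{equation}
The first identity in (\ref{comm}) shows that $Y_1w_2-Y_2w_1=(V_2-v_2)Y_1u-(V_1-v_1)Y_2u$. Thus
\begin{equation}\label{line}
\|Y_1w_2-Y_2w_1\|\lesssim\frac M{\theta n},\qquad\|Y_1w_2\|\lesssim\eps^2M .
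\end{equation}
So $w$ is concentrated near the line through $x$ perpendicular to $e_j$.

\medskip\noindent{\it Step 2. The part of $w_2$ near $x$ is almost annihilated by $G$.}
Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $\chi_\eps=\chi(Y_2/\eps)$ and $z=\chi_\eps w_2$. Then
\[
\|z\|\lesssim M,\qquad\|Y_1z\|\lesssim\eps^2M,\qquad\|Y_2z\|\lesssim\eps M .
\]
We claim that
\begin{equation}\label{Gz}
\la Gz,z\ra\lesssim\eps M^2 .
\end{equation}
Indeed,
\[
Gz=\chi_\eps(V_2-v_2)Gu+\chi_\eps[G,V_2]u+[\chi_\eps,V_1]w_2 .
\]
The first term has norm $O(\eps^2M)$ by (\ref{w1}).

By the second identity in (\ref{comm}), $[G,V_2]=[Y_1,T_1]+[Y_2,T_2]$ with $\|T_k\|\lesssim1$. The inner product of the second term with $z$ is therefore
\[
\sum_{k=1,2}\Big(\la T_ku,\chi_\eps Y_kz\ra-\la T_kY_ku,\chi_\eps z\ra\Big)=O(\eps M^2).
\]

For the third term, the first identity in (\ref{comm}) gives
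\[
[e^{itY_2},V_1]=i\int_0^te^{isY_2}[Y_2,V_1]e^{i(t-s)Y_2}\,ds
=\Big[Y_1,\ i\int_0^te^{isY_2}V_2\,e^{i(t-s)Y_2}\,ds\Big].
\]
By Fourier inversion, $[\chi_\eps,V_1]=[Y_1,T]$ with $\|T\|\lesssim\eps^{-1}$. The inner product of the third term with $z$ is thus $\la Tw_2,Y_1z\ra-\la TY_1w_2,z\ra=O(\eps M^2)$, by (\ref{line}). This proves (\ref{Gz}).

\medskip\noindent{\it Step 3. The transversal component.}
We tilt the direction and take $\zeta=(1,\eps)$. Then
\[
G_\zeta=G-\eps(V_2-v_2)+\beta+(g_\zeta-g)\cdot Y,\qquad\beta=H(\zeta)-\zeta\cdot v,
\]
and $0\le\beta\lesssim\eps\Delta(\eps)$ by (\ref{breg}). From (\ref{Gz}) and (\ref{small}) we get
\[
\la G_\zeta z,z\ra\lesssim\eps M^2,\qquad\la G_\zeta u,u\ra\lesssim\eps\big(\Delta(\eps)+\eps\big)M^2 .
\]
Since $G_\zeta\ge0$, the Cauchy--Schwarz inequality shows that $|\la G_\zeta u,z\ra|\lesssim\eps(\Delta(\eps)+\eps)^{1/2}M^2$. On the other hand, (\ref{sizes}) and (\ref{w1}) give
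\[
\la G_\zeta u,z\ra=-\eps\la w_2,\chi_\eps w_2\ra+O\big(\eps(\Delta(\eps)+\eps)M^2\big).
\]
Hence $\la w_2,\chi_\eps w_2\ra\lesssim(\Delta(\eps)+\eps)^{1/2}M^2$. As $\chi_\eps=1$ on $\cA$, we conclude with (\ref{w1}) that
\begin{equation}\label{onesector}
\|\one_\cA w^j\|^2\lesssim\big(\Delta_j(\eps)+\eps\big)^{1/2}M^2 .
\end{equation}

\medskip\noindent{\it Step 4. Summation over the sectors.}
There are $O(1/\theta)$ sectors. By (\ref{onesector}), (\ref{arcs}) and the Cauchy--Schwarz inequality,
\[
\sum_j\|\one_\cA w^j\|^2\lesssim\eps^{1/2}n^2 .
\]
Let $\alpha_j(y)=|e_j\cdot(y-x)|/|y-x|$. In the coordinates used above, we have pointwise $|Y_1|\,|w|\le2|Y|\,|w_1|+|Y_1w_2-Y_2w_1|$. On $\cA$ we have $|y-x|\ge\theta^{-2}/n$. So (\ref{w1}), (\ref{line}) and (\ref{arcs}) imply
\[
\sum_j\|\one_\cA\alpha_jw^j\|^2\lesssim\sum_jM^2\big(\theta\Delta_j(\theta)+\theta^2\big)\lesssim\theta^2n^2 .
\]
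For $\Lambda\ge1$ the spacing of the $e_j$ gives $\sum_j(1+\alpha_j^2/(\Lambda\theta)^2)^{-1}\lesssim\Lambda$ at every point. The Cauchy--Schwarz inequality with these weights and $\Lambda=\eps^{-1/4}$ yields
\[
\Big\|\one_\cA\sum_jw^j\Big\|^2\lesssim\Lambda\big(\eps^{1/2}n^2+\Lambda^{-2}n^2\big)\lesssim\eps^{1/4}n^2 .
\]
Finally, $\|\one_\cA u^j\|\le\theta^2n\|Yu^j\|\lesssim\theta M$, so that $\sum_j\|\one_\cA v^ju^j\|\lesssim M=\eps^2n$. Since $Vu[\Phi(H/n)]=\sum_j(w^j+v^ju^j)$, the proposition follows. \proofend

\noindent{\it Proof of Theorem \ref{th-main}.}
Let $a_k=nA_{n-k}^{\delta-1}/A_n^\delta$ for $0\le k\le n$, and $a_k=0$ otherwise. By (\ref{convex}) and (\ref{CD}),
\begin{equation}\label{YK}
YK_n^\delta(x,\cdot)=\frac1n\Big(X^+\sum_ka_kP_k(x,\cdot)-X^-\sum_ka_{k-1}P_k(x,\cdot)\Big).
\end{equation}
By orthogonality and Lemma \ref{cluster},
\begin{equation}\label{orth}
\Big\|\sum_{k\le n+1}c_kP_k(x,\cdot)\Big\|^2\lesssim n\sum_k|c_k|^2
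\end{equation}
for any coefficients $c_k$. Now $a_k\lesssim((n-k+1)/n)^{\delta-1}$, so $\sum a_k^2\lesssim n$ because $\delta>\frac12$. Together with (\ref{nik}), this gives
\begin{equation}\label{trivial}
\|YK_n^\delta(x,\cdot)\|\lesssim1,\qquad\|K_n^\delta(x,\cdot)\|\lesssim n .
\end{equation}

Let $n^{-c_0/16}\le\eps\le\eps_0$, where $\eps_0$ is a small constant; this forces $n$ to be large. Put $\kappa=\eps^{1/32}$. Let $\Phi$ be the continuous function that equals $\delta(1-\tau)^{\delta-1}$ on $[\kappa,1-\kappa]$, vanishes at $0$ and on $[1,\infty)$, and is linear on the two remaining intervals. Then $|\Phi'|\lesssim\kappa^{-2}$. Since $a_k=\delta(1-k/n)^{\delta-1}(1+O(1/(n-k)))$ for $0\le k<n$,
\[
\sum_k|a_k-\Phi(k/n)|^2+\sum_k|a_{k-1}-\Phi(k/n)|^2\lesssim n\kappa^{\delta_1},\qquad\delta_1=\min(2\delta-1,1).
\]
Insert this into (\ref{YK}), and use (\ref{orth}), (\ref{calcB}) and $X^+-X^-=-iV$. We find
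\[
\sqrt{W(x)}\;YK_n^\delta(x,\cdot)=-\frac in\,Vu[\Phi(H/n)]+O\big(\kappa^{\delta_1/2}+\kappa^{-2}n^{-c_0}\big).
\]
Proposition \ref{key}, applied to a multiple of $\Phi$, now shows that
\begin{equation}\label{final}
\|\one_\cA\,YK_n^\delta(x,\cdot)\|\lesssim\kappa^{\delta_1/2}+\kappa^{-2}\eps^{1/8}\lesssim\eps^{\delta_1/64}.
\end{equation}

To prove (\ref{shell}) we may assume $1/n\le\rho\le\operatorname{diam}\Omega$. Put
\[
\eps=\max\big(2\rho,\ (n\rho)^{-1/8},\ n^{-c_0/16}\big).
\]
Then $\cA$ contains all points of $\Omega$ with $\rho\le|y-x|\le2\rho$, and $\eps\lesssim\rho+(n\rho)^{-c_0/16}$. If $\eps\le\eps_0$, then (\ref{shell}) follows from (\ref{final}) with $\gamma=c_0\delta_1/1024$. If $\eps>\eps_0$, it follows from (\ref{trivial}).

Split $\Omega$ into the disc $|y-x|\le1/n$ and the annuli with $\rho=2^k/n\le\operatorname{diam}\Omega$. The numbers $\rho^\gamma+(n\rho)^{-\gamma}$ have a bounded sum. So (\ref{shell}), (\ref{trivial}) and the Cauchy--Schwarz inequality give
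\begin{equation}\label{maximal}
\int_\Omega|K_n^\delta(x,y)f(y)|W(y)\,dy\lesssim\sup_{\rho>0}\Big(\rho^{-2}\int_{\Omega\cap\{|y-x|\le\rho\}}|f|^2W\,dy\Big)^{1/2}.
\end{equation}
Taking $f=1$ proves the bound in (i). Since $\cS_n^\delta p\to p$ uniformly for every polynomial $p$, the rest of (i) follows from Weierstrass's theorem.

For (ii) we may assume $f(x)=0$. Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to a small disc about $x$. By (\ref{maximal}), $\sup_n|\cS_n^\delta f_1(x)|$ tends to zero with the radius of the disc. The function $f_2$ has the form $Y_1h_1+Y_2h_2$ with $h_1,h_2\in L^2(\Omega,W)$. By (\ref{trivial}), the functionals $h\mapsto\cS_n^\delta(Y_kh)(x)$ are uniformly bounded on $L^2(\Omega,W)$, and they tend to zero on the dense set of polynomials. Hence $\cS_n^\delta f_2(x)\to0$, and the proof is complete. \proofend

\end{document}
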